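\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\md}{\operatorname{md}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\T}{\mathcal T}
\tikzset{vx/.style={circle,fill,inner sep=1.1pt},
         dg/.style={circle,draw,very thick,fill=white,inner sep=1.8pt},
         lm/.style={rectangle,fill,inner sep=2.3pt}}

\title{A Short Proof that Metric Dimension is NP-complete\\
on Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices \emph{resolves} a connected graph if every vertex is
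determined by its distances to the set, and the \emph{metric dimension}
is the size of a smallest such set.  Benoit recently proved that the
associated decision problem is NP-complete on two-connected two-terminal
series--parallel graphs of pathwidth at most five.  We give a short proof
of this theorem, which also lowers the pathwidth to four.  We reduce from
three-dimensional matching.  Each triple becomes a piece of the square
grid with three horizontal bars, and all the pieces are attached to one
path.  A single distance formula, in the coordinates of the grid, then
shows which vertices are told apart.
\end{abstract}

\section{Introduction}

\subsection{The problem and the known results}

Let $G$ be a connected graph with distance function $d$.  Two vertices
$u,v$ are \emph{separated} by a vertex $w$ if $d(w,u)\ne d(w,v)$, and by
a set $W$ if they are separated by one of its elements, the
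\emph{landmarks}.  A set that separates all pairs of distinct vertices
\emph{resolves} $G$, and $\md(G)$ denotes the minimum size of such a set.
These notions go back to Slater \cite{Slater75} and to Harary and Melter
\cite{Harary76}.  In \textsc{Metric Dimension} one is given $G$ and an
integer $K$ and has to decide whether $\md(G)\le K$.  This is NP-complete
\cite{Garey79,Khuller96}, but can be done in polynomial time for trees
\cite{Khuller96} and for outerplanar graphs \cite{Diaz17}.

Bounding the treewidth does not make the problem easy.  Bonnet and
Purohit \cite{Bonnet21} showed W[1]-hardness for this parameter, and Li
and Pilipczuk \cite{Li22} showed NP-hardness at pathwidth $24$.  Benoit
\cite{Benoit26} then reached treewidth two, with two-connected
two-terminal series--parallel graphs of pathwidth at most five.  Shortly
afterwards, Chakraborty, Ordyniak and Siebertz \cite{COS26} gave a
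reduction from vertex cover that produces planar graphs of pathwidth at
most four.  Their graphs have treewidth exactly three, so their result
does not imply Benoit's.

\subsection{The main theorem}

We prove Benoit's theorem \cite[Theorem~1.1]{Benoit26} with four in place
of five.

\begin{theorem}[main theorem]\label{thm:main}
\textsc{Metric Dimension} is NP-complete on two-connected two-terminal
series--parallel graphs of pathwidth at most four, given with their
terminals.  It is therefore NP-complete on connected graphs of treewidth
at most two and pathwidth at most four.
\end{theorem}

It is derived in Section~\ref{sec:main} from the next statement, in which
$\T$ is an instance of three-dimensional matching
(Definition~\ref{def:system}) and $G_\T$ is the graph of
Definition~\ref{def:graph}.

\begin{theorem}[the reduction]\label{thm:reduction}
Let $\T$ be a triple system with $n$ elements per class and $m$ triples.
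The graph $G_\T$ is two-connected and two-terminal series--parallel, and
has pathwidth at most four.  Moreover, $\md(G_\T)\le m-n+2$ if and only
if $\T$ has a perfect matching.
\end{theorem}

\begin{proof}
The first sentence is Lemmas~\ref{lem:sp} and~\ref{lem:pw}.  The
equivalence follows from Lemma~\ref{lem:forcing} and
Theorem~\ref{thm:validity}.
\end{proof}

The graphs $G_\T$ are also $2$-outerplanar (Remark~\ref{rem:outer}).
This answers the question on $k$-outerplanar graphs raised in
\cite{Diaz17} and left open in \cite{Benoit26}.

\subsection{Overview of the reduction}

\emph{The graph.}  Every triple is represented by a \emph{ladder}, which
has one bar for each of its three elements.  The triples with the same
smallest element form a \emph{level}.  Their ladders are attached to the
same two vertices of a path, the \emph{axis}, and the levels are nested
along this path.

\emph{The landmarks.}  With $m-n+2$ landmarks, a resolving set must leave
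exactly one ladder of each level free, and must put a landmark on the
left side of every other ladder (Lemma~\ref{lem:forcing}).  In a free
ladder, the bar of an element $z$ contains a \emph{diagonal} vertex whose
distances to the landmarks depend on $z$ alone.  So the triples of the
free ladders have to be disjoint, and this turns out to be the only
obstruction (Theorem~\ref{thm:validity}).

\emph{What comes from earlier work.}  The strategy is Benoit's.  From
\cite{Benoit26} we take the nested levels of parallel gadgets with one
free gadget each, the collisions between diagonal vertices, the use of
the two neighbours of a terminal to locate a landmark, and the comparison
of two landmarks of the same level.  Three-dimensional matching is also
the starting point of \cite{Li22}, and ladders of a different kind, with
colliding markers, appear in \cite{COS26}.  Forcing landmarks with twins
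is standard.  No statement of these papers is used in our proofs.

\emph{What is simpler.}  The construction differs from that of
\cite{Benoit26} in three ways, each of which removes a part of the proof.
\begin{itemize}
\item The gadget is a subgraph of the grid, and the distances we need in
  it are $\ell_1$-distances.  This replaces the lemmas on ears, the
  computation of profiles zone by zone, and the proof that profiles are
  distinct.
\item The axis is a single path with the same coordinates as the gadgets.
  One formula (Lemma~\ref{lem:formula}) and one separation argument cover
  both, where \cite{Benoit26} treats each kind of frame vertex on its
  own.  The four arms, the tail and the idle level give way to one path
  that closes an odd cycle, and two pairs of twins suffice instead of
  five.
\item The three bars of a gadget are the three elements of a triple.  So
  there is no formula to normalise, no system of cells, and only one kind
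  of level.
\end{itemize}
Benoit also finds the exact metric dimension of the negative instances.
The main theorem does not need this, and we do not compute it for ours.

\subsection{Open questions}

We do not know the complexity of the problem at pathwidth two or at
pathwidth three.

\subsection{Organisation}

After the preliminaries of Section~\ref{sec:defs},
Sections~\ref{sec:ladder} and~\ref{sec:graph} describe the construction
and Section~\ref{sec:dist} computes its distances.
Sections~\ref{sec:lower} and~\ref{sec:pairs} show that the reduction is
correct, Section~\ref{sec:width} checks the structure of the graph, and
Section~\ref{sec:main} concludes.

\section{Definitions and distance tools}\label{sec:defs}

Graphs are finite and simple.

\begin{definition}[series--parallel graphs, pathwidth]
A two-terminal graph is a graph with an ordered pair of distinct
vertices, its terminals.  The \emph{series composition} of two disjoint
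two-terminal graphs identifies the second terminal of one with the first
terminal of the other, and keeps the other two as terminals.  Their
\emph{parallel composition} identifies the two first terminals and the
two second terminals.  The \emph{two-terminal series--parallel} graphs
are those built from single edges by these operations.

A \emph{path decomposition} is a sequence of vertex sets, the
\emph{bags}, such that every vertex and every edge lies in a bag, and the
bags containing any given vertex are consecutive.  A graph has
\emph{pathwidth} at most $p$ if it has such a sequence with at most $p+1$
vertices in each bag.
\end{definition}

\begin{definition}[monotone paths]
Suppose that every vertex $v$ of a graph has a \emph{position}
$(x(v),y(v))\in\mathbb Z^2$, and put
$\|u-v\|:=|x(u)-x(v)|+|y(u)-y(v)|$.  Distinct vertices may share a
position, but we require $\|u-v\|=1$ for every edge $uv$.  A path is
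\emph{monotone} if both coordinates are monotone along it.
\end{definition}

Such a graph is bipartite, by the parity of $x+y$.  Each of its $u$--$v$
paths has length at least $\|u-v\|$, with equality exactly when the path
is monotone.

\begin{lemma}[twins]\label{lem:twins}
Let $u\ne u'$ be \emph{twins} in a connected graph, that is, vertices
with the same neighbours.  Then exchanging $u$ and $u'$ is an
automorphism, no third vertex separates them, and deleting $u'$ does not
change the distances between the other vertices.
\end{lemma}

\begin{proof}
The first claim is immediate and implies the second.  For the third,
replacing $u'$ by $u$ in a path gives a walk of the same length.
\end{proof}

\section{The ladder}\label{sec:ladder}

\begin{definition}[ladder]\label{def:ladder}
Let $N$ be an integer and $\tau=\{k,\alpha,\beta\}$ a set of integers
with $2\le k\le N<\alpha<\beta$.  The \emph{ladder} $L_\tau$
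(Figure~\ref{fig:ladder}) is the subgraph of the grid $\mathbb Z^2$
formed by the vertices and edges on the following segments:
\begin{itemize}
\item the three \emph{bars} $[-k,N+k]\times\{z-k\}$, for $z\in\tau$;
\item the \emph{left side} $\{-k\}\times[0,\beta-k]$ and the \emph{right
  side} $\{N+k\}\times[0,\beta-k]$;
\item the \emph{handle} $[-N-k,-k]\times\{0\}$.
\end{itemize}
Its \emph{level} is $k$, its \emph{terminals} are $s=(-N-k,0)$ and
$t=(N+k,0)$, and its \emph{corner} is $c=(-k,\beta-k)$.  The vertices
other than $s,t$ are \emph{inner} and form the set $\Int(L_\tau)$.  The
three vertices with $x=k$, namely $(k,z-k)$ for $z\in\tau$, are
\emph{diagonal}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,x=0.8cm,y=0.6cm]
\draw (-5,0)--(5,0) (-2,2)--(5,2) (-2,0)--(-2,4)--(5,4)--(5,0);
\foreach \i in {-5,...,5} \node[vx] at (\i,0) {};
\foreach \i in {-2,...,5} {\node[vx] at (\i,2) {}; \node[vx] at (\i,4) {};}
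\foreach \j in {1,3} {\node[vx] at (-2,\j) {}; \node[vx] at (5,\j) {};}
\foreach \j in {0,2,4} \node[dg] at (2,\j) {};
\node[lm,label=left:{$c$}] at (-2,4) {};
\node[below=3pt] at (-5,0) {$s$}; \node[below=3pt] at (5,0) {$t$};
\node[below=3pt] at (-2,0) {$x=-k$}; \node[below=3pt] at (2,0) {$x=k$};
\end{tikzpicture}
\caption{The ladder of $\tau=\{2,4,6\}$ for $N=3$.  At the diagonal
vertices (circled), the values of $x+y$ are the elements of $\tau$.}
\label{fig:ladder}
\end{figure}

\begin{lemma}[monotone paths in a ladder]\label{lem:ladder}
In a ladder of level $k$:
\begin{enumerate}
\item[\rm(i)] every vertex has a monotone path to each of $s$, $t$ and $c$;
\item[\rm(ii)] $\|c-v\|<\|c-e\|+\|e-v\|$ for every inner vertex $v$ and
  every terminal $e$;
\item[\rm(iii)] if two monotone paths from a vertex $w$ to $t$ end with
  different edges, then $w$ is on the left side.
\end{enumerate}
\end{lemma}

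\begin{proof}
(i) To reach $s$ or $t$, first move horizontally towards it until a side
is met, unless the vertex is already on a side or at height $0$.  Then
descend to height $0$ and finish horizontally.  To reach $c$ from the
right side, go up and then left.  From any other vertex, move
horizontally to the left side and go up.

(ii) Equality would put $e$ in the axis-parallel rectangle spanned by $c$
and $v$.  But $s$ lies strictly to the left of both, and the rectangle
contains $t$ only if $v=t$.

(iii) Both paths move only right or down.  One of them enters $t$ from
above, so $y(w)>0$ and hence $x(w)\ge-k$.  The other enters $t$ from the
left, so it descends in a column other than $N+k$.  This can only be the
column $-k$, whence $x(w)\le-k$.
\end{proof}

\section{Triple systems and the graph \texorpdfstring{$G_\T$}{G}}
\label{sec:graph}

\begin{definition}[triple systems]\label{def:system}
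Let $n\ge1$ and $N:=n+1$.  A \emph{triple system} $\T$ is a list of $m$
triples, each with one element in each of the three classes
\[
 \{2,\dots,N\},\qquad\{N+1,\dots,N+n\},\qquad\{N+n+1,\dots,N+2n\},
\]
such that every element of the first class lies in at least three
triples.  Repeated entries are allowed and count as different triples.  A
\emph{choice} $M$ selects, for each $k\in\{2,\dots,N\}$, one triple
containing $k$.  It is a \emph{perfect matching} if its $n$ triples are
pairwise disjoint.
\end{definition}

From here to the end of Section~\ref{sec:width}, a triple system $\T$ is
fixed.

\begin{definition}[the graphs $H$ and $G_\T$]\label{def:graph}
The \emph{axis} is a path $p_{-2N-2},\dots,p_{2N}$, in which $p_i$ has
position $(i,0)$.  Put
\[
 a:=p_{-2N-2},\qquad b:=p_N,\qquad
 s_k:=p_{-N-k},\qquad t_k:=p_{N+k}\qquad(1\le k\le N).
\]
The graph $H$ consists of the axis and a separate copy of $L_\tau$ for
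each triple $\tau$ of $\T$, the terminals of a ladder of level $k$ being
identified with $s_k$ and $t_k$.  All vertices keep their positions.  The
\emph{level} $\ell(v)$ of a vertex of a ladder is the level of that
ladder, and $\ell(p_i):=\max(0,|i|-N)$; the two rules agree at the
terminals.

The graph $G=G_\T$ (Figure~\ref{fig:graph}) is obtained from $H$ by
adding a \emph{return path}
\[
 a=q_0,\ q_1,\ \dots,\ q_{4N+3}=t_N
\]
with new vertices $q_1,\dots,q_{4N+2}$, and then a new twin $a'$ of $a$
and a new twin $b'$ of $b$.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,x=0.8cm,y=0.7cm]
\draw (-8,0)--(6,0);
\foreach \h in {1.0,1.3,1.6} \draw (-5,0)..controls(-5,\h)and(5,\h)..(5,0);
\foreach \h in {2.8,3.1,3.4} \draw (-6,0)..controls(-6,\h)and(6,\h)..(6,0);
\node at (0,1.55) {level $2$}; \node at (0,2.9) {level $3$};
\draw (2,0)--(3,-0.8)--(4,0);
\draw (-8,0)--(-8,-1)--(-7,-0.8)--(-7,0);
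\draw[dotted,thick] (-8,-1)..controls(-8,-2.2)and(6,-2.8)..(6,0);
\foreach \i in {-8,...,6} \node[vx] at (\i,0) {};
\node[lm,label=left:{$a$}] at (-8,0) {};
\node[lm,label=above:{$b$}] at (3,0) {};
\node[vx,label=left:{$q_1$}] at (-8,-1) {};
\node[vx,label=right:{$a'$}] at (-7,-0.8) {};
\node[vx,label=left:{$b'$}] at (3,-0.8) {};
\node[below] at (-6,0) {$s_3$}; \node[below] at (-5,0) {$s_2$};
\node[below] at (0,0) {$p_0$};
\node[below] at (5,0) {$t_2$}; \node[right] at (6,0) {$t_3$};
\node at (-1.5,-2.45) {return path};
\end{tikzpicture}
\caption{The graph $G_\T$ for $N=3$.  Each arc above the axis stands for
a whole ladder.}
\label{fig:graph}
\end{figure}

Note that $|x(v)|\le N+\ell(v)$ and $y(v)\ge0$ for every vertex $v$ of
$H$, and that a path of $G$ can enter or leave the interior of a ladder
only through a terminal.

\begin{definition}[patterns]
Given a choice $M$, the ladders of its triples are \emph{free} and the
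others are \emph{occupied}.  A \emph{pattern of $M$} consists of $a$, $b$
and one vertex on the left side of each occupied ladder, so it has
$m-n+2$ vertices.  We write $W_M$ for the pattern that takes the corners.
\end{definition}

\section{Distances in \texorpdfstring{$G_\T$}{G}}\label{sec:dist}

Distances between vertices of $H$ are the same in $G$ as in $H$.  Indeed,
$a'$ and $b'$ can be deleted by Lemma~\ref{lem:twins}, and the return
path is longer than the axis, which has the same ends.  In particular,
monotone paths of $H$ are shortest paths of $G$.

\begin{lemma}[the distance formula]\label{lem:formula}
For $u,v\in V(H)$ put
\[
 D(u,v):=y(u)+y(v)+2N+2\max\bigl(\ell(u),\ell(v)\bigr)-|x(u)+x(v)|.
\]
\begin{enumerate}
\item[\rm(i)] We have $d(u,v)=D(u,v)$, unless $u,v$ are inner vertices of
  the same ladder or both lie in $\{p_i:|i|<N\}$.
\item[\rm(ii)] If $c$ is the corner of a ladder $L$ and $v\in\Int(L)$,
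  then $d(c,v)<D(c,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in V(H)$, and let $p_i$ be a vertex of the axis with
$|i|\ge N+\ell(u)$.  There is a monotone path from $u$ to $p_i$: if $u$
is in a ladder, go to the terminal on the side of $p_i$ by
Lemma~\ref{lem:ladder}(i); then follow the axis.  Hence
\begin{equation}\label{eq:axis}
 d(u,p_i)=y(u)+|x(u)-i|\qquad\text{if }|i|\ge N+\ell(u).
\end{equation}

(2) Suppose that $\ell(u)\le\ell(v)$ and put $r:=N+\ell(v)$, so that
$|x(u)|,|x(v)|\le r$.  If $v=p_{\pm r}$, then \eqref{eq:axis} gives
$d(u,v)=y(u)+r\mp x(u)=D(u,v)$.  If $v$ is an inner vertex of a ladder,
the terminals of that ladder are $p_{\pm r}$, and \eqref{eq:axis} gives
\[
 d(u,p_{\pm r})+d(p_{\pm r},v)=y(u)+y(v)+2r\mp\bigl(x(u)+x(v)\bigr).
\]
So in this case $D(u,v)$ is the least length of a $u$--$v$ walk through a
terminal of that ladder.

(3) Under the hypothesis of (i), we can name $u,v$ so that one of the two
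cases of (2) applies, and in the second case every $u$--$v$ path contains
a terminal.  This proves (i).  Item (ii) follows from the second case of
(2) with $u=c$, and from Lemma~\ref{lem:ladder}(i),(ii).
\end{proof}

\begin{corollary}[what the landmarks read]\label{cor:read}
Let $v\in V(H)$ have position $(x,y)$ and level $k$.  Then
\begin{align}
 d(a,v)&=2N+2+(x+y),\label{eq:a}\\
 d(b,v)&=N+(x+y)+2\bigl(k-\max(-N,x)\bigr).\label{eq:b}
\end{align}
If $w$ is on the left side of a ladder $L$ of level $j$ and
$v\notin\Int(L)$, then
\begin{equation}\label{eq:w}
 d(w,v)=y(w)+2N+j+(x+y)+2\bigl(\max(j,k)-\max(j,x)\bigr).
\end{equation}
\end{corollary}

\begin{proof}
Equation \eqref{eq:a} is a case of \eqref{eq:axis}.  For the other two,
apply Lemma~\ref{lem:formula}(i) with $x(b)=N$, $\ell(b)=0$ and
$x(w)=-j$, $\ell(w)=j$, and use $|x-i|=2\max(i,x)-x-i$ for $i=-N$ and for
$i=j$.
\end{proof}

\section{The lower bound and the forcing}\label{sec:lower}

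\begin{lemma}[small resolving sets give patterns]\label{lem:forcing}
If $\md(G)\le m-n+2$, then some pattern of some choice resolves $G$.
\end{lemma}

\begin{proof}
Let $W$ resolve $G$, with $|W|\le m-n+2$.

(1) \emph{Two ladders of one level.}  Let $L\ne L'$ be ladders of level
$k$, with terminals $s,t$.  In each of them $t$ has two neighbours, at
the positions $(N+k-1,0)$ and $(N+k,1)$.  Let $u$ be either of these in
$L$, and $u'$ the one with the same position in $L'$.  By
\eqref{eq:axis}, $u$ and $u'$ have the same distances to $s$ and to $t$.
Thus, for every $w\notin\Int(L')$,
\begin{equation}\label{eq:copy}
 d(w,u')=\min\bigl(d(w,s)+d(s,u),\ d(w,t)+d(t,u)\bigr).
\end{equation}
If also $w\notin\Int(L)$, the right-hand side equals $d(w,u)$.  So only
vertices of $\Int(L)\cup\Int(L')$ can separate $u$ and $u'$.

(2) \emph{Counting.}  By (1), each of the $n$ levels $2,\dots,N$ has at
most one ladder whose interior misses $W$.  By Lemma~\ref{lem:twins}, $W$
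meets $\{a,a'\}$ and $\{b,b'\}$.  This already requires $m-n+2$
landmarks.  So each of these levels has exactly one ladder whose interior
misses $W$, which defines a choice, and $W$ consists of one inner vertex
of each occupied ladder and one vertex of each pair of twins.  After
exchanging twins we may assume that $a,b\in W$.

(3) \emph{Forcing.}  Let $w$ be the landmark in an occupied ladder $L$.
Let $L'$ be the free ladder of the same level, and take $u,u'$ as in (1).
No landmark other than $w$ separates $u$ and $u'$, so $w$ does.  By
\eqref{eq:copy} and the triangle inequality, it follows that
\[
 d(w,u)<d(w,u')\le d(w,t)+1 .
\]
As $H$ is bipartite and $ut$ is an edge, $d(w,u)=d(w,t)-1$.  So some
shortest $w$--$t$ path of $H$ ends with the edge $ut$.  This path is
monotone, because $d(w,t)=\|w-t\|$.  It never moves left, so it avoids
$s$ and stays in $L$.  This holds for both neighbours $u$ of $t$ in $L$,
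and Lemma~\ref{lem:ladder}(iii) puts $w$ on the left side.  Hence $W$ is
a pattern.
\end{proof}

\section{The pairs a pattern leaves unseparated}\label{sec:pairs}

\begin{lemma}[vertices outside $H$]\label{lem:outside}
The set $\{a,b\}$ separates each vertex outside $H$ from every other
vertex of $G$.
\end{lemma}

\begin{proof}
(1) \emph{The return path.}  Put $\Delta(v):=d(b,v)-d(a,v)$.  A vertex
$v\ne a$ of $H$ has level at most $N+1$.  By \eqref{eq:a} and
\eqref{eq:b}, $\Delta(v)$ is therefore at most $3N$ and has the parity of
$N$.  For $1\le i\le4N+2$, leaving the return path at one end or the
other gives
\[
 d(a,q_i)=i,\qquad d(b,q_i)=\min(3N+2+i,\ 5N+3-i).
\]
So $\Delta(q_i)$ equals $3N+2$ or has the parity of $N+1$, and $q_i$ is
separated from $v$.  Moreover, $a$ separates any two of
$a,q_1,\dots,q_{4N+2}$.

(2) \emph{The twins.}  We have $d(a,a')=d(b,b')=2$ and
$d(b,a')=d(a,b')=3N+2$.  No ladder is attached at $a$, at $b$ or at one
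of their neighbours.  So the other vertices at distance $2$ from $a$ are
$s_N$ and $q_2$, whose distances to $b$ are $3N$ and $3N+4$.  The other
vertices at distance $2$ from $b$ are $p_{N-2}$ and $p_{N+2}$, whose
distances to $a$ are $3N$ and $3N+4$.
\end{proof}

\begin{theorem}[patterns and matchings]\label{thm:validity}
Let $M$ be a choice.
\begin{enumerate}
\item[\rm(i)] If some pattern of $M$ resolves $G$, then $M$ is a perfect
  matching.
\item[\rm(ii)] If $M$ is a perfect matching, then $W_M$ resolves $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We prove (i).  At the diagonal vertex $(k,z-k)$ of a free ladder of
level $k$, we have $x+y=z$, and the last terms of \eqref{eq:b} and
\eqref{eq:w} vanish.  So its distances to the landmarks of the pattern
depend only on $z$.  An element common to two triples of $M$ would
therefore give two vertices that are not separated.

For (ii), suppose that $W_M$ does not separate two distinct vertices
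$u,u'$.  We shall find two triples of $M$ with a common element.  By
Lemma~\ref{lem:outside}, $u$ and $u'$ lie in $H$.

(2) \emph{The interior of an occupied ladder $L$ contains both of $u,u'$
or neither.}  There are at least three ladders at the level of $L$, so
another one, $L'$, is occupied.  Let $c,c'\in W_M$ be their corners.
These have the same level and the same first coordinate, so
$D(c,v)-y(c)=D(c',v)-y(c')$ for all $v\in V(H)$.  By
Lemma~\ref{lem:formula},
\[
 v\in\Int(L)\iff d(c,v)-y(c)<d(c',v)-y(c').
\]
The condition on the right is the same for $v=u$ and for $v=u'$.

(3) \emph{The landmarks $a$ and $b$.}  Let $u,u'$ have positions $(x,y)$,
$(x',y')$ and levels $k,k'$, named so that $x\le x'$.  By \eqref{eq:a}
and \eqref{eq:b},
\[
 x+y=x'+y',\qquad k'-k=\max(-N,x')-\max(-N,x).
\]
If $x=x'$, then $u$ and $u'$ have the same position and the same level,
so they are inner vertices of two different ladders of that level.  One
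of these is occupied, contrary to (2).

So $x<x'$ and $y>y'\ge0$.  Hence $u$ lies in a ladder, off its handle,
and $k\ge2$, $x\ge-k\ge-N$.  Then $x'>-N$, which forces $k'\le N$.  We
obtain
\[
 x'-x=k'-k,\qquad 2\le k<k'\le N .
\]

(4) \emph{The landmarks of the levels $k$ and $k'$.}  As $k\ne k'$, step
(2) shows that neither $u$ nor $u'$ is an inner vertex of an occupied
ladder.  So \eqref{eq:w}, at a landmark of level $j\in\{k,k'\}$, gives
\[
 \max(j,k)-\max(j,x)=\max(j,k')-\max(j,x').
\]
If $x<k$, then $x'<k'$, and $j=k$ gives $\max(k,x')=k'$, which is false.
If $x>k$, then $x'>k'$, and $j=k'$ gives $\max(k',x)=x'$, which is false
too.  Hence $x=k$ and $x'=k'$.  The vertices of level $k'$ on the axis
have first coordinate $\pm(N+k')$, so $u'$ is not one of them.  Thus $u$
and $u'$ are diagonal vertices of the free ladders of levels $k$ and
$k'$, and $x+y=x'+y'$ belongs to both triples.  This proves (ii).
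\end{proof}

\section{Treewidth and pathwidth}\label{sec:width}

\begin{lemma}[series--parallel structure]\label{lem:sp}
The graph $G$ is two-connected, and it is two-terminal series--parallel
with terminals $s_N,t_N$.
\end{lemma}

\begin{proof}
(1) The axis and the return path form a cycle.  We obtain $G$ from it by
repeatedly joining two distinct vertices by a new path, which preserves
two-connectivity.  Add the paths of length two through $a'$ and $b'$.
For each ladder, add the handle with the bottom bar, then the middle bar
with the parts of the sides below it, and then the top bar with the rest
of the sides.

(2) A ladder is series--parallel between its terminals.  Start from the
top bar, extend it in series down both sides to the middle bar, and add
that bar in parallel.  Do the same to reach and add the bottom bar, and
add the handle in series.  A path together with a twin of one of its
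internal vertices is also series--parallel between its ends.

(3) Start from the part of the axis between $s_1$ and $t_1$, together
with $b'$.  For $k=2,\dots,N$, add the edges $s_ks_{k-1}$ and
$t_{k-1}t_k$ in series, and then the ladders of level $k$ in parallel.
Finally add in parallel the path $s_N,p_{-2N-1},a,q_1,\dots,t_N$ together
with $a'$.  The result is $G$.
\end{proof}

\begin{lemma}[pathwidth]\label{lem:pw}
The graph $G$ has pathwidth at most four.
\end{lemma}

\begin{proof}
Put $S_k:=\{s_k,t_k\}$ and delete $S_2,\dots,S_N$.  The remaining
components are the interiors of the ladders, a path with the twin $b'$,
and a path with the twin $a'$.  The neighbours of each component lie in a
single set $S_k$: that of its level for a ladder, and $S_2$ and $S_N$
respectively for the last two.

(1) \emph{Each component has pathwidth at most two.}  For a path $P$ and
a vertex $v$, let $B(P,v)$ be the sequence of the edges of $P$, taken in
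order as two-element sets, with $v$ added to each.  With $v$ the twin,
this decomposes the last two components.  In a ladder, let $f$ be the
left end of the bottom bar, and let $g$ and $h$ be the left and right
ends of the middle bar.  The interior is the union of three paths:
\begin{itemize}
\item $P_1$, the handle and the bottom bar without the terminals;
\item $P_2$, from $f$ up to $g$ and along the middle bar to $h$;
\item $P_3$, from $g$ up to the corner, along the top bar, and down the
  right side to height $1$.
\end{itemize}
Only $f,g,h$ lie on more than one of them, and each of these vertices
occurs in consecutive bags of $B(P_1,f),\,B(P_2,g),\,B(P_3,h)$.  So this
sequence is a path decomposition.

(2) For $k=2,\dots,N$, list the decompositions of the components attached
to $S_k$, with $S_k$ added to every bag, and then the bag
$S_k\cup S_{k+1}$ if $k<N$.  This is a path decomposition of $G$ whose
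bags have at most five vertices.
\end{proof}

\begin{remark}[$2$-outerplanarity]\label{rem:outer}
Draw the cycle formed by the axis and the return path as a circle.  The
pairs $S_k$, the two neighbours of $a$ and the two neighbours of $b$ span
non-crossing chords.  So $a'$, $b'$ and the ladders, each embedded as in
the grid, can be drawn side by side within the circle.  Once the circle
is deleted, the only cycles left are the upper rectangles of the ladders,
which are disjoint and enclose no vertex.  All remaining vertices are
then on the outer face, that is, $G$ is $2$-outerplanar.
\end{remark}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) \emph{Membership in NP.}  Whether a given set resolves a graph is
checked by a breadth-first search from each of its vertices.

(2) \emph{Hardness.}  In three-dimensional matching we are given three
disjoint classes of $n\ge1$ elements each and a set of triples with one
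element in each class, and we ask for $n$ pairwise disjoint triples.
This problem is NP-complete \cite{Karp72}, \cite[problem~SP1]{Garey79}.
Number the elements as in Definition~\ref{def:system}.  If some element
of the first class is in no triple, the answer is no, and we replace the
input by the negative instance with $n=2$ and the triples $\{2,4,6\}$,
$\{3,4,6\}$.  Listing every triple three times now gives a triple system
$\T$ with the same answer.  Output $G_\T$, the terminals $s_N,t_N$ and
$K:=m-n+2$.  Each ladder has $O(n)$ vertices, so $G_\T$ has $O(mn)$
vertices and is built in polynomial time.  By
Theorem~\ref{thm:reduction}, it belongs to the required class, and
$\md(G_\T)\le K$ exactly when the input is positive.

(3) \emph{Treewidth.}  Two-terminal series--parallel graphs have
treewidth at most two \cite[Theorem~41]{Bodlaender98}, so the same
reduction proves the second sentence of the theorem.
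\end{proof}

\end{document}
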